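# Short-time statistics of integrable turbulence in the 1D NLS equation: the fourth moment to all orders and the shape of the tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study partially coherent random waves in the focusing and defocusing one-dimensional nonlinear Schrödinger equation (1D-NLSE) with small dispersion $\varepsilon$. Roberti, El, Randoux and Suret found two terms of the short-time expansion of the fourth moment by setting $\varepsilon=0$ and assuming that early gradient catastrophes are negligible. For analytic random data we prove an expansion to all orders for the full equation, with a remainder uniform in $\varepsilon$ and in the box size. Early catastrophes contribute $O(e^{-c/t^2})$. This holds at each time in the defocusing regime, and after time integration, in a large box, in the focusing regime. For Gaussian data we compute the $t^6$ term and the first dispersive correction, and show that the series can diverge factorially. We also find the probability that the intensity exceeds $I$, with small relative error, for $I$ up to order $t^{-2}$.

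## I. Introduction

Random waves governed by the 1D-NLSE are the basic example of integrable turbulence [1]. Experiments show that an initially Gaussian field develops a heavy-tailed intensity distribution in the focusing regime ($\sigma=+1$) and a light-tailed one in the defocusing regime ($\sigma=-1$) [2]. The usual measure of this effect is the normalized fourth moment $\kappa_4$.

For weak nonlinearity, $\kappa_4(t)$ was computed by Janssen [3], and the corresponding Edgeworth correction to the distribution by Mori and Janssen [4]. Dematteis, Grafke and Vanden-Eijnden described extreme waves through a large deviation problem that they solved numerically [5]. A large deviation principle with the Gaussian rate was proved for weak nonlinearity in [6]. For strong focusing nonlinearity, the overshoot of $\kappa_4$ has been studied numerically [7], and soliton gas theory describes the long-time state [8,9].

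The early stage at strong nonlinearity was analysed by Roberti, El, Randoux and Suret [10]. For a Gaussian field of unit mean intensity with spectral moments $m_j$, they obtained
$$
\kappa_4(t)=2+4\sigma m_2t^2+\Big(\frac{52}{3}m_2^2+4m_4\Big)t^4+O(t^6).\tag{1}
$$
The derivation discards dispersion and averages a Taylor series term by term. In a large box, however, gradient catastrophes have already occurred somewhere at any given positive time. Reference [10] explicitly assumes that their contribution is negligible.

Two things could invalidate this assumption. Radiation from a catastrophe can reach the smooth regions, where modulational instability amplifies perturbations by factors $e^{Ct/\varepsilon}$. Also, a rare focusing event may produce peaks whose height diverges as $\varepsilon\to0$. To our knowledge, no error estimate for Eq. (1) has been given.

In this paper we control both effects and obtain an expansion to all orders for the full equation. We then pass from the fourth moment to the tail of the distribution itself. The paper is organised as follows.

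- Sec. II proves the expansion for general analytic random data (Theorem 1).
- Sec. III evaluates it for Gaussian data and shows that the factorial growth of the remainder is optimal.
- Sec. IV determines the tail (Theorem 2).
- The Appendix proves a deterministic estimate used in both theorems.

## II. The fourth moment of a random wave field to all orders in time

### A. Setting and result

We consider
$$
i\varepsilon\psi_t+\frac{\varepsilon^2}{2}\psi_{xx}+\sigma|\psi|^2\psi=0,\qquad 0<\varepsilon\le1,\tag{2}
$$
with period $L\ge1$. Smooth periodic data have unique global smooth solutions [11]. Write $\rho=|\psi|^2$. The initial field $\psi_0$ is statistically homogeneous with $\langle|\psi_0|^2\rangle=1$, so that $\kappa_4(t)=\langle\rho(0,t)^2\rangle$.

We assume that $\psi_0$ is holomorphic for $|\mathrm{Im}\,z|<6$ and that, for some $K$,
$$
\big\langle e^{Q(r)/K}\big\rangle\le e^{r}\quad(1\le r\le L),\qquad
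Q(r)=\int_{-r}^{r}\!\int_{-6}^{6}|\psi_0(x+iy)|^2\,dy\,dx.\tag{3}
$$
The width 6 only fixes the unit of length. Sec. III verifies (3) for exponentially decaying spectra, including the ensemble simulated in [10]. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $K$.

Let $\rho_j$ and $(\rho^2)_j$ be the coefficients of $t^j$ in the Taylor series of $\rho$ and $\rho^2$. They are polynomials in $\varepsilon$ and in the derivatives of $\psi_0,\bar\psi_0$. Put $\alpha_j=\langle(\rho^2)_j\rangle$.

**Theorem 1.** *Assume (3). There is a function $D(t)\ge0$ such that, for all $n\ge1$ and $0<t\le c$,*
$$
\Big|\kappa_4(t)-\sum_{j<n}\alpha_jt^j-D(t)\Big|\le\big[Ct(\sqrt n+\varepsilon n)\big]^n.\tag{4}
$$
*(a) If $\sigma=-1$, then $D(t)\le Ce^{-c/t^2}$.*

*(b) If $\sigma=+1$, then $D(t)\le C\varepsilon^{-2}e^{-c/t^2}$. If also $L\ge4\ln(1/\varepsilon)$, then $\int_0^tD(t')\,dt'\le Ce^{-c/t^2}$.*

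Taking $n$ to be a small multiple of $1/[t(t+\varepsilon)]$ reduces the right side of (4) to $e^{-c/[t(t+\varepsilon)]}$.

### B. The time series of one realization

Following Grenier [12], write $\psi=ae^{i\varphi/\varepsilon}$ with complex $a$. Set $b=\bar a$, $v=\varphi_x$ and $\varphi_t=\sigma ab-v^2/2$, with $\varphi=0$ at $t=0$. Then $U=(a,b,v)$ obeys
$$
\begin{aligned}
a_t+va_x+\tfrac12v_xa&=\tfrac{i\varepsilon}{2}a_{xx},\\
b_t+vb_x+\tfrac12v_xb&=-\tfrac{i\varepsilon}{2}b_{xx},\\
v_t+vv_x&=\sigma(ab)_x.
\end{aligned}\tag{5}
$$
Let $\sum U_jt^j$ be the formal solution with $U_0=(f,\tilde f,0)$. Physical data have $\tilde f(z)=\overline{f(\bar z)}$, but we also allow independent $f,\tilde f$ and complex $\varepsilon$. The coefficient $U_j$ is homogeneous of degree $j+1$ in $(f,\tilde f,\varepsilon)$. Hence the coefficient $\rho_j=\rho_j[f,\varepsilon]$ of $ab$ has degree $j+2$.

**Lemma 1.** *There is an absolute constant $\beta$ such that, if $f,\tilde f$ are holomorphic and bounded by $A$ in $|z|<5$, then for $|z|\le4$*
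$$
|U_n|\le\beta^n(A+|\varepsilon|n)^{n+1},\qquad|\rho_n|\le(2\beta)^n(A+|\varepsilon|n)^{n+2}.
$$

*Proof.* By homogeneity take $A+|\varepsilon|n=1$. We use Nagumo's weight $d=\min(1,5-|z|)$ and show that $|U_j|\le\beta^j(j+1)^{-2}d^{-2j}$ for $j\le n$. Given this bound, Cauchy's estimate on a circle of radius $d/(2j+2)$ yields
$$
|U_j'|\le\frac{2e\beta^j}{j+1}d^{-2j-1},\qquad|U_j''|\le8e\beta^jd^{-2j-2}.
$$
For $j<n$ we have $|\varepsilon|\le1/(j+1)$, so (5) gives
$$
(j+1)|U_{j+1}|\le\frac{\beta^j}{d^{2j+2}}\Big[\sum_{i=0}^j\frac{6e}{(j-i+1)^2(i+1)}+4e|\varepsilon|\Big]\le\frac{C\beta^j}{(j+1)d^{2j+2}}.
$$
The induction closes with $\beta=4C$. Multiplying the series of $a$ and $b$ gives the bound on $\rho_n$. ∎

We measure the amplitude of the data near a point $x$ by
$$
A(x)=\sup_{|\mathrm{Im}\,z|\le5}\frac{|\psi_0(x+z)|}{(1+|z|)^{1/2}},\qquad A=A(0).
$$

**Lemma 2.** *There are absolute constants $c_0,C_0$ with the following property. Let $n\ge1$, $B=A+\varepsilon n$ and $B|t|\le c_0$. Then at $x=0$, for either sign of $\sigma$,*
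$$
|\varepsilon^j\partial_x^j\psi|\le C_0B^{j+1}\quad(j=0,1,2),\qquad
\Big|\rho-\sum_{j<n}\rho_jt^j\Big|\le B^2(C_0B|t|)^n.
$$

The lemma holds whatever has happened elsewhere in the box. Its proof uses integrability and is given in the Appendix.

### C. Proof of Theorem 1

*Step 1: one random variable controls the data.* Let $Y=1+\max_r(Q(r)/K-2r)_+$, the maximum being over integers $1\le r\le L$. By (3),
$$
\langle e^{Y-1}\rangle\le1+\sum_{r\ge1}e^{-r}<2.\tag{6}
$$
We have $Q(r)\le K(Y+4r)$ for $1\le r\le L/2$, and one period contributes at most $K(Y+2L)$ to $Q$. Let $H_i$ be the supremum of $|\psi_0(z)|^2$ over $|\mathrm{Re}\,z-i|\le\frac12$, $|\mathrm{Im}\,z|\le5$, for integer $i$. Periodicity and the mean value inequality give
$$
\sum_{|i|\le r}H_i\le Q(r+2)\le C_1\big[Y+r(1+Y/L)\big],\qquad r\ge0.\tag{7}
$$
In particular $A(x)^2\le CY$ for $0\le x\le1$. Thus $A$ has a Gaussian tail, uniformly in $L$.

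*Step 2: the expansion.* Define
$$
D(t)=\big\langle\rho(0,t)^2\,\mathbf 1_{At>c_0/2}\big\rangle.
$$
With $B=A+\varepsilon n$, every realization satisfies
$$
\Big|\rho^2\,\mathbf 1_{At\le c_0/2}-\sum_{j<n}(\rho^2)_jt^j\Big|\le B^4(CBt)^n.
$$
If $Bt\le c_0/2$, this follows by squaring the expansion in Lemma 2 and using Lemma 1. If $Bt>c_0/2$, the two terms obey the bound separately, the first by Lemma 2 with $n=1$ and the second by Lemma 1. Since $\langle A^p\rangle\le(C\sqrt p)^p$, averaging gives (4).

By homogeneity and Step 1,
$$
D(t)\le\Big\langle\mathbf 1_{Y>c/t^2}\int_0^1\rho(x,t)^2dx\Big\rangle.\tag{8}
$$
We must therefore bound $\int_0^1\rho^2dx$ after a catastrophe. We do this by enclosing it between two points where the field remains regular.

*Step 3: the enclosing interval.* Suppose $Y\le L$ and put $l=\lceil Y\rceil$. By (7), $\sum_{|i|\le r}H_i\le3C_1r$ for $r\ge l$. Call an integer $j$ *regular* if $H_i\le13C_1(1+|i-j|)$ for all $i$. A regular $j$ has $A(j)\le C$.

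For $|j|\le l$, no index $|i|>2l$ violates this condition, because $H_i\le3C_1|i|\le6C_1|i-j|$. An index $|i|\le2l$ excludes at most $2H_i/(13C_1)$ values of $j$, so at most $12l/13$ values are excluded in all. Hence there are regular integers $x_-\in[-l,-1]$ and $x_+\in[1,l]$. Put $\mathcal I=[x_-,x_+]$. If instead $Y>L$, put $\mathcal I=[0,L]$.

Let $\mathcal E=\frac{\varepsilon^2}{2}|\psi_x|^2-\frac\sigma2\rho^2$. The conservation laws for mass and energy are
$$
\rho_t=-\varepsilon\,\partial_x\mathrm{Im}(\bar\psi\psi_x),\qquad\mathcal E_t=\varepsilon^2\partial_x\mathrm{Re}(\bar\psi_t\psi_x).
$$
By Lemma 2 and Eq. (2), both fluxes are bounded by $C$ at $x_\pm$ for $|t|\le T$, where $T$ depends only on $K$. Over a full period the fluxes cancel. The initial integrals are bounded by (7) and Cauchy's estimate. In both cases, therefore,
$$
\int_{\mathcal I}\rho\,dx\le CY,\qquad\Big|\int_{\mathcal I}\mathcal E\,dx\Big|\le CY^2,\qquad|t|\le T.\tag{9}
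$$
For $\sigma=-1$ this gives $\int_{\mathcal I}\rho^2\le CY^2$. Part (a) follows from (6) and (8).

*Step 4: the focusing regime.* With norms taken in $L^2(\mathcal I)$, we have $\sup_{\mathcal I}\rho\le\|\psi\|^2+2\|\psi\|\|\psi_x\|$. By (9), $\varepsilon^2\|\psi_x\|^2\le CY^2+\int_{\mathcal I}\rho^2$. These inequalities give
$$
\int_{\mathcal I}\rho^2dx\le C\varepsilon^{-2}Y^3,\tag{10}
$$
which proves the first bound in (b).

To remove the factor $\varepsilon^{-2}$ we use the local virial identity
$$
\rho_{tt}=\Pi_{xx},\qquad\Pi=2\mathcal E+\tfrac12\rho^2-\tfrac{\varepsilon^2}{4}\rho_{xx}.
$$
Take a smooth $\chi(t)\ge0$, supported in $(-T,T)$ and equal to 1 on $[0,T/2]$. Put $g(x)=\int\chi\Pi\,dt$, so that $g''=\int\chi''\rho\,dt$.

Suppose $Y\le L$. Then $\int_{\mathcal I}|g''|\le CY$ by (9), and $|g(x_\pm)|\le C$ by Lemma 2. Since $|\mathcal I|\le4Y$, we get $|g|\le CY^2$ on $\mathcal I$. Consequently
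$$
\int\!\!\int_{\mathcal I}\chi\rho^2\,dx\,dt=2\int_{\mathcal I}g\,dx-4\int\!\!\int_{\mathcal I}\chi\mathcal E\,dx\,dt+\frac{\varepsilon^2}{2}\int\chi\,[\rho_x]_{x_-}^{x_+}dt\le CY^3.
$$
If $Y>L\ge4\ln(1/\varepsilon)$, we use (10) with $\varepsilon^{-2}\le e^{Y/2}$. Hence, by (8) and (6),
$$
\int_0^tD\,dt'\le C\big\langle Y^3e^{Y/2}\mathbf 1_{Y>c/t^2}\big\rangle\le Ce^{-c'/t^2}.\qquad∎
$$

### D. The first coefficients

Let $\alpha_j^0$ be the value of $\alpha_j$ at $\varepsilon=0$. There (5) reduces to $\rho_t+(\rho v)_x=0$, $v_t+vv_x=\sigma\rho_x$, and the odd coefficients vanish. Write the particle paths as $X(y,t)=y+\sigma X_1t^2+X_2t^4+\sigma X_3t^6+\cdots$. They satisfy
$$
\rho(X,t)=\rho_0/X_y,\qquad\rho_0X_{tt}=\tfrac\sigma2(\rho_0^2X_y^{-2})_y,
$$
so that
$$
X_1=\tfrac12\rho_0',\qquad12\rho_0X_2=-(\rho_0^2X_1')',\qquad60\rho_0X_3=\big[\rho_0^2(3X_1'^2-2X_2')\big]'.\tag{11}
$$
Conservation of energy gives $\int\rho^2-\int\rho_0^2=\sigma\int\rho_0X_t^2$ over a period. Integration by parts gives
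$$
\begin{aligned}
\int\rho_0X_1X_2&=\tfrac1{12}\int\rho_0^2X_1'^2,\\
\int\rho_0X_1X_3&=\tfrac25\int\rho_0X_2^2-\tfrac1{20}\int\rho_0^2X_1'^3,\\
576\int\rho_0X_2^2&=\int\big(\rho_0^3\rho_0'''^2-2\rho_0^2\rho_0''^3\big).
\end{aligned}
$$
Thus, for any initial statistics satisfying (3),
$$
\alpha_2^0=\sigma\langle\rho_0\rho_0'^2\rangle,\qquad
\alpha_4^0=\tfrac13\langle\rho_0^2\rho_0''^2\rangle,\qquad
\alpha_6^0=\sigma\Big\langle\tfrac2{45}\rho_0^3\rho_0'''^2-\tfrac{43}{180}\rho_0^2\rho_0''^3\Big\rangle.\tag{12}
$$
The first two are the coefficients of [10], after integration by parts.

## III. Gaussian initial data

Let $\psi_0=\sum_k\sqrt{n_k}\,g_ke^{ikx}$, where $k\in\frac{2\pi}{L}\mathbb Z$ and the $g_k$ are independent standard complex Gaussian variables. We assume
$$
\sum_kn_k=1,\qquad n_{-k}=n_k\le K'L^{-1}e^{-13|k|},\tag{13}
$$
and put $m_j=\sum_k k^jn_k$. Any other exponential decay rate is reduced to this one by rescaling $x$.

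The quantity $Q(r)$ is a Hermitian form in the $g_k$. Its matrix $\mathsf Q$ has trace at most $CK'r$ and, by Parseval's identity, norm at most $CK'$. For $K\ge2\|\mathsf Q\|$,
$$
\langle e^{Q/K}\rangle=\det(1-\mathsf Q/K)^{-1}\le e^{2\,\mathrm{tr}\,\mathsf Q/K}.
$$
Hence (3) holds with $K$ depending only on $K'$.

It also holds for the random phase model $|g_k|=1$ used in [10]. Indeed, $e^{Q/K}$ is a Gaussian average of exponentials of linear forms in the $g_k$, and $\langle e^{2\mathrm{Re}\,\bar\zeta g_k}\rangle\le e^{|\zeta|^2}$, which is the Gaussian value. From now on the $g_k$ are Gaussian.

*Dispersionless coefficients.* Write
$$
\psi_0=w\Gamma+\xi,\qquad w=\psi_0(0),\qquad\Gamma(z)=\sum_kn_ke^{ikz}.\tag{14}
$$
The field $\xi$ is independent of $w$ and vanishes at 0. After a phase rotation we may take $w>0$, with $w^2$ a standard exponential variable. At $x=0$,
$$
\begin{aligned}
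\rho_0'&=2w\,\mathrm{Re}\,\xi',\\
\rho_0''&=2|\xi'|^2-2m_2w^2+2w\,\mathrm{Re}\,\xi'',\\
\rho_0'''&=2w\,\mathrm{Re}(\xi'''-3m_2\xi')+6\,\mathrm{Re}(\bar\xi'\xi'').
\end{aligned}\tag{15}
$$
Here $\xi''$ is independent of $(\xi',\xi''')$. The mean squares of $|\xi'|$, $|\xi''|$ and $|\xi'''-3m_2\xi'|$ are $m_2$, $m_4-m_2^2$ and $m_6+6m_2m_4+9m_2^3$. Using $\langle w^{2p}\rangle=p!$, we find
$$
\begin{aligned}
\langle\rho_0\rho_0'^2\rangle&=4m_2,&\langle\rho_0^3\rho_0'''^2\rangle&=48m_6+396m_2m_4+324m_2^3,\\
\langle\rho_0^2\rho_0''^2\rangle&=52m_2^2+12m_4,&\langle\rho_0^2\rho_0''^3\rangle&=-216m_2m_4-360m_2^3.
\end{aligned}
$$

*Dispersive corrections.* Exchanging $a$ and $b$ in (5) shows that
$$
\rho_j[\tilde f,-\varepsilon]=\rho_j[f,\varepsilon].\tag{16}
$$
Since $\tilde\psi_0$ has the same law as $\psi_0$, each $\alpha_j$ is even in $\varepsilon$. Also, $(\rho^2)_j$ is even in $\psi_0$ and has total degree $j+4$, so $\alpha_j=0$ for odd $j$.

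The terms of degree four in $\psi_0$ describe linear propagation, which preserves the Gaussian law. The terms of degree six are those of first-order perturbation theory [3]. For $k_4=k_1+k_2-k_3$, put $\Omega=(k_1-k_3)(k_2-k_3)$. To this order, Wick's rule gives
$$
(\partial_t-i\varepsilon\Omega)\langle\psi_{k_1}\psi_{k_2}\bar\psi_{k_3}\bar\psi_{k_4}\rangle=\frac{2i\sigma}{\varepsilon}\big[n_{k_3}n_{k_4}(n_{k_1}+n_{k_2})-n_{k_1}n_{k_2}(n_{k_3}+n_{k_4})\big].
$$
The contribution to $\kappa_4$ is therefore
$$
\frac{8\sigma}{\varepsilon^{2}}\sum n_{k_1}n_{k_2}n_{k_3}\frac{1-\cos\varepsilon\Omega t}{\Omega}.
$$
Its $t^4$ term involves $\sum n_{k_1}n_{k_2}n_{k_3}\Omega^3=\sum_k n_k(k^3+3m_2k)^2$. Theorem 1 with $n=8$ now gives
$$
\begin{aligned}
\kappa_4(t)={}&2+4\sigma m_2t^2+\Big[\tfrac{52}3m_2^2+4m_4-\tfrac{\sigma\varepsilon^2}{3}\big(m_6+6m_2m_4+9m_2^3\big)\Big]t^4\\
&+\sigma\Big[\tfrac{32}{15}m_6+\tfrac{346}5m_2m_4+\tfrac{502}5m_2^3\Big]t^6+O(\varepsilon^2t^6+t^8)+D(t).
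\end{aligned}\tag{17}
$$
For the spectrum $n_k\propto e^{-k^2/(\Delta k)^2}$ and $L\to\infty$, the explicit part is
$$
2+2\sigma(\Delta k)^2t^2+\Big[\tfrac{22}3(\Delta k)^4-\tfrac74\sigma\varepsilon^2(\Delta k)^6\Big]t^4+\tfrac{85}2\sigma(\Delta k)^6t^6.
$$

The next result shows that $\sqrt n$ in (4) cannot be replaced by $o(\sqrt n)$.

**Proposition.** *Let $L=2\pi$ and $n_k\propto\delta_{k0}+\theta e^{-13|k|}(1-\delta_{k0})$. For almost every $\theta\in(0,1)$, $\limsup_n(|\alpha_{2n}^0|/n!)^{1/n}>0$.*

*Proof.* Normalizing the spectrum changes $\alpha^0_{2n}$ only by an exponential factor, so we omit it. By Wick's rule, $\alpha_{2n}^0$ is then a polynomial in $\theta$ of degree at most $n+2$.

The spatial mean of $\rho$ is conserved. To first order in $\theta$, its spatial variance is found by linearizing about the constant state $|g_0|^2$, where mode $k$ is multiplied by $\cosh(\sqrt\sigma\,k|g_0|t)$. Averaging, and keeping only $k=n$ in the last step, gives
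$$
\big|\partial_\theta\alpha_{2n}^0\big|_{\theta=0}=(n+1)!\sum_{k\ne0}e^{-13|k|}\frac{(2k)^{2n}}{(2n)!}\ge n!\,e^{-13n}.
$$
If the claim failed, Egorov's theorem would give a set $E$ of positive measure on which $(|\alpha_{2n}^0|/n!)^{1/n}\to0$ uniformly. The Remez and Markov inequalities bound the derivative above by $2(n+2)^2(4/|E|)^{n+2}\sup_E|\alpha^0_{2n}|$. This is a contradiction. ∎

## IV. The tail of the intensity distribution

Although the series for $\kappa_4$ can diverge, the tail is described by convergent series in $J=t^2I$.

**Theorem 2.** *For Gaussian data satisfying (13), there are functions $S$ and $R$, analytic for $|J|\le c$ and independent of $t$ and $\varepsilon$, such that for $0<t,\varepsilon\le c$ and $1\le I\le c/t^2$,*
$$
\mathbb P\big(|\psi(x,t)|^2>I\big)=R(t^2I)\,e^{-S(t^2I)/t^2}\,\big[1+O(t^3I+\varepsilon)\big].\tag{18}
$$
*This holds for both signs of $\sigma$, uniformly in $L$, and*
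$$
S(J)=J-\sigma m_2J^2-\tfrac13(m_4-2m_2^2)J^3+O(J^4),\qquad R(J)=1-2\sigma m_2J+O(J^2).\tag{19}
$$

The initial tail $e^{-I}$ is thus multiplied by $\exp[\sigma m_2t^2(I^2-2I)+\cdots]$. Linearizing this factor gives the Edgeworth correction of [4], which requires $I\ll1/t$. Equation (18) remains valid up to $I\sim t^{-2}$. There the factor is exponentially large in $t^{-2}$ for $\sigma=+1$ and exponentially small for $\sigma=-1$.

*Proof.* *Step 1: reduction to analytic functionals.* Put $f=t\psi_0$ and $h=\varepsilon t$, and fix a small $\delta>0$. By (6), $tA\le\delta$ outside an event of probability $O(e^{-c/t^2})$. When $tA\le\delta$, Lemma 2 with $n=\lfloor\delta/h\rfloor$ gives
$$
t^2\rho(0,t)=\sum_{j<n}\rho_j[f,h]+O(2^{-n}).
$$
By Lemma 1, $|\rho_j[f,h']|\le2^{-j}$ for complex $|h'|\le2\delta/j$. Linearizing the $j$th term in $h$ therefore costs $O(h^2j^22^{-j})$. Hence
$$
t^2\rho(0,t)=\mathcal R_0(f)+h\mathcal R_1(f)+O(h^2),
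$$
where $\mathcal R_0=\sum_j\rho_j[f,0]$ and $\mathcal R_1=\sum_j\partial_h\rho_j[f,0]$. Both are bounded holomorphic functionals of $(f,\tilde f)$ in a fixed ball.

Use (14) to write $f=r\Gamma+\eta$, with $r=tw$ and $\eta=t\xi$. We regard $\eta$ as an element of the real Banach space $\mathcal B$ of functions holomorphic in $|z|<5$, continuous on its closure and vanishing at 0, with the supremum norm. Then $\|\xi\|\le CA$, so $\langle e^{c\|\xi\|^2}\rangle\le C$.

If $r=h=0$, induction in (5) shows that every $U_j(0)$ vanishes. Since $\rho=ab$, it follows that $\mathcal R_0=r^2\Theta_0$ and $\mathcal R_1=r\Theta_1$, with $\Theta_0,\Theta_1$ analytic in $(r,\eta)$ and $\Theta_0(0,0)=1$. Thus
$$
t^2\rho(0,t)=Z^2+O(h^2),\qquad Z=r\sqrt{\Theta_0}+\frac{h\Theta_1}{2\sqrt{\Theta_0}}.
$$
By the implicit function theorem, $Z=s$ has an analytic solution $r(s,\eta,h)$ in a fixed neighbourhood of zero. Call its square $W(s,\eta,h)$. At $h=0$ we have $W=s^2[1+O(|s|+\|\eta\|)]$, and its $\eta$-derivatives are $O(s^2)$.

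The function $Z$ increases with $r$ and is $O(h)$ at $r=0$. So for $s\gg h$ the event $Z^2>s^2$ is the event $t^2w^2>W$. We now average over $w$. Up to $O(e^{-c/t^2})$, the required probability lies between the values of
$$
p(s)=\big\langle e^{-W(s,t\xi,h)/t^2}\,\mathbf 1_{\|t\xi\|\le\delta}\big\rangle
$$
at $s^2=J\pm Ch^2$. The condition $s\gg h$ holds because $I\ge1$ and $\varepsilon$ is small.

*Step 2: Laplace's method* (cf. [13]). For a linear functional $\ell$ on $\mathcal B$, put $\mathcal C\ell=\langle\ell(\xi)\xi\rangle$. For small $s$, the equations
$$
\eta_s=-\mathcal C\ell_s,\qquad\ell_s=\partial_\eta W(s,\eta_s,0)
$$
have a unique small solution by contraction. It is analytic in $s$. Define
$$
S(s^2)=W(s,\eta_s,0)+\tfrac12\ell_s(\mathcal C\ell_s),\qquad
R(s^2)=\big\langle e^{-\frac12\partial_\eta^2W(s,\eta_s,0)(\xi,\xi)}\big\rangle.\tag{20}
$$
The right sides are analytic in $s$. They are even because $W(-s,-\eta,0)=W(s,\eta,0)$.

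By (16), $W(s,\tilde\eta,-h)=W(s,\eta,h)$. The law of $\xi$ is invariant under $\xi\mapsto\tilde\xi$, so uniqueness gives $\tilde\eta_s=\eta_s$. Therefore $\partial_hW(s,\eta_s,0)=0$.

Apply the Cameron–Martin identity
$$
\langle\Phi(\xi)\rangle=\big\langle\Phi(\xi-\mathcal C\ell)\,e^{\ell(\xi)-\ell(\mathcal C\ell)/2}\big\rangle
$$
to $p(s)$, with $\ell=\ell_s/t$. Taylor's formula turns the exponent into
$$
-\frac{S(s^2)}{t^2}-\frac12\partial_\eta^2W(s,\eta_s,0)(\xi,\xi)+O\big(s^2t\|\xi\|^3+\varepsilon\|\xi\|+\varepsilon^2\big).
$$
The new domain of integration contains $\{\|t\xi\|\le\delta/2\}$ and is contained in $\{\|t\xi\|\le2\delta\}$. On it, the terms after the first are bounded by $C(s^2\|\xi\|^2+\|\xi\|+1)$, which is exponentially integrable for small $s$. It follows that
$$
p(s)=e^{-S(s^2)/t^2}\big[R(s^2)+O(s^2t+\varepsilon+e^{-c/t^2})\big].
$$
Replacing $s^2$ by $J$ costs a factor $1+O(\varepsilon^2)$. Since $S(J)\le2J$, all errors $O(e^{-c/t^2})$ have relative size $O(t^3)$ once $J$ is small enough. This proves (18).

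*Step 3: the coefficients.* At $h=0$ we have $\rho_2=-\frac\sigma4(\rho_0^2)''$. By (15), with derivatives taken at 0,
$$
\rho_2=\sigma\big[m_2r^4-r^3\mathrm{Re}\,\eta''-r^2|\eta'|^2-2r^2(\mathrm{Re}\,\eta')^2\big].
$$
For $\eta=0$, Eq. (11) gives $\rho_4=\rho_0(X_1'^2-X_2')=\frac1{12}(m_4+19m_2^2)r^6$. Inverting $s^2=r^2+\rho_2+\rho_4+\cdots$, we obtain
$$
W(s,0,0)=s^2-\sigma m_2s^4+\tfrac1{12}(5m_2^2-m_4)s^6+O(s^8),
$$
and $\ell_s(\eta)=\sigma s^3\mathrm{Re}\,\eta''+O(s^5\|\eta\|)$. Hence
$$
\begin{aligned}
S&=W(s,0,0)-\tfrac14(m_4-m_2^2)s^6+O(s^8),\\
R&=1-\sigma s^2\big\langle|\xi'|^2+2(\mathrm{Re}\,\xi')^2\big\rangle+O(s^4).
\end{aligned}
$$
These are Eqs. (19). ∎

## V. Conclusion

For analytic random data, the formula of [10] is the beginning of an expansion to all orders for the full 1D-NLSE. The remainder is uniform in the dispersion and in the box size, and early catastrophes enter only through an exponentially small term. For Gaussian data, Eq. (18) proves the formation of heavy and light tails and gives their shape down to probabilities of order $e^{-c/t^2}$.

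The results have three limitations. In the focusing regime, the $\varepsilon$-independent bound on $D$ holds after time integration, and we have not excluded peaks of $\kappa_4$ on an exponentially small set of times. Theorem 2 does not have this restriction. Spectra that decay more slowly than exponentially are not covered. Finally, we have not evaluated the constants, so the theorems do not give a numerical range of validity.

## Appendix: Proof of Lemma 2

For data uniformly bounded in a strip, exponentially accurate WKB approximations are due to Gérard and to Thomann [14]. Their time of validity depends on a global norm, which for a random field diverges with $L$. We localize the estimate using the Riccati form of the Zakharov–Shabat pair [15]. The argument draws on the exponential locality of Weyl functions [16], on $\bar\partial$ extensions [17], and on the use of a large spectral circle [18]. A spectral construction of solutions with non-decaying data is given in [19].

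Here constants are absolute unless stated otherwise, and $\mathcal O$ denotes a quantity $O(e^{-c/h})$.

### 1. Reduction

Let $h_0\le1/3$ be small. For $B'\ge B/h_0$, the function $q(x,t)=\psi(x,t/B')/B'$ solves (2) with dispersion $h=\varepsilon/B'\le h_0$. Its data satisfy $|q_0|\le1$ for $|z|<5$, and $|q_0|^2\le1+|z|$ for $|\mathrm{Im}\,z|\le5$. Put $M=\lfloor1/h\rfloor$. We shall prove that, for a small $\tau$, at $x=0$ and for $|t|\le\tau$,
$$
|h^j\partial_x^jq|\le C\quad(j\le2),\qquad|q|^2=\sum_{j<M}\rho_j[q_0,h]\,t^j+\mathcal O.\tag{A1}
$$

This implies the lemma with $c_0=\tau h_0$. The derivative bounds follow by taking $B'=B/h_0$.

For the Taylor remainder take $B'=\tau/|t|$, so that $M\ge n$. In the original variables, Lemma 1 gives $|\rho_jt^j|\le(2\beta|t|)^j(3A+\varepsilon j)^{j+2}$. For $1\le j<M$, consecutive bounds have ratio at most $32\beta\tau\le1/2$. The terms $n\le j<M$ therefore sum to at most $B^2(CB|t|)^n$. The error $CB'^2e^{-cB'/\varepsilon}$ obeys the same bound, because $e^{-y}\le((n+2)/y)^{n+2}$.

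The Riccati equations are $h\mu_x=F$ and $h\mu_t=G$, where
$$
\begin{aligned}
F&=2i\lambda\mu+q+\sigma\tilde q\mu^2,\\
G&=-\lambda F+i\sigma q\tilde q\mu+\tfrac{ih}2(q_x-\sigma\tilde q_x\mu^2).
\end{aligned}
$$
For arbitrary smooth $q,\tilde q,\mu$, define the defects $d_1=h\mu_x-F$ and $d_2=h\mu_t-G$. Differentiation gives
$$
(h\partial_x-F_\mu)d_2=(h\partial_t-G_\mu)d_1+\mathcal N+\sigma\tilde{\mathcal N}\mu^2,\tag{A2}
$$
where $\mathcal N=hq_t-\frac i2h^2q_{xx}-i\sigma q^2\tilde q$ and $\tilde{\mathcal N}=h\tilde q_t+\frac i2h^2\tilde q_{xx}+i\sigma\tilde q^2q$.

The formal solution $\sum_{j\ge1}\mu_j[q](2i\lambda)^{-j}$ of $d_1=0$ begins with
$$
\mu_1=-q,\qquad\mu_2=-hq_x,\qquad\mu_3=-h^2q_{xx}-\sigma q^2\tilde q.\tag{A3}
$$

### 2. A local approximate solution

Let $(a,b,v)=\sum_{j<M}U_jt^j$, built from $q_0$ and $h$. By Lemma 1 it is bounded for $|z|\le4$ and complex $|t|\le\tau_1=1/(4\beta)$. Its residual in (5) is bounded for $|z|\le7/2$ and is divisible by $t^{M-1}$. By the Schwarz lemma, the residual is $\mathcal O$ for $|t|\le\tau_1/2$.

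Put $\varphi=\int_0^t(\sigma ab-v^2/2)\,dt$, so that $\varphi_x=v+\mathcal O$. For $p=ae^{i\varphi/h}$ and $\tilde p=be^{-i\varphi/h}$, we then have $\mathcal N=e^{i\varphi/h}\mathcal O$ and $\tilde{\mathcal N}=e^{-i\varphi/h}\mathcal O$ on $|z|\le3$.

Starting from $\nu^0=0$, iterate
$$
\nu^{j+1}=\frac{h\nu^j_x+i\varphi_x\nu^j-a-\sigma b(\nu^j)^2}{2i\lambda}.
$$
By Cauchy's estimate, $h\partial_x$ has norm at most 1 from a disc to the concentric disc with radius smaller by $h$. Fix a large constant $\Lambda$. For $|\lambda|=\Lambda$, $j\le M$ and $|z|\le3-jh$, induction gives
$$
|\nu^j|\le C/\Lambda,\qquad|\nu^j-\nu^{j-1}|\le(C/\Lambda)^j,
$$
with $C$ independent of $\Lambda$. Thus $\mu^{\rm a}=\nu^{M-1}e^{i\varphi/h}$ has $d_1=e^{i\varphi/h}\mathcal O$ for $|z|\le2$. It is a polynomial in $1/(2i\lambda)$ whose first three coefficients are $\mu_j[p]$.

The function $\zeta=e^{-i\varphi/h}d_2$ is bounded. By (A2) and Cauchy's estimate in $t$, it satisfies
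$$
(h\partial_x+i\varphi_x-2i\lambda-2\sigma b\nu^{M-1})\zeta=\mathcal O\qquad(|z|\le2,\ |t|\le\tau_1/4).
$$
Hence $\sup_{|z|\le r-h}|\zeta|\le\frac12\sup_{|z|\le r}|\zeta|+\mathcal O$ for $r\le2$. Iterating $M$ times gives
$$
d_2=\mathcal O\qquad\text{at }x=0,\text{ for real }|t|\le\tau_1/4\text{ and }|\lambda|=\Lambda.\tag{A4}
$$

### 3. An almost holomorphic initial function

For $|\lambda|\ge\Lambda$ define
$$
z_\lambda=-i\frac{\bar\lambda}{|\lambda|}-\frac{|\lambda|}\Lambda\tanh(\mathrm{Im}\,\lambda),\qquad\omega=-\mathrm{Im}(\lambda z_\lambda).
$$
Using $y\tanh y\ge|y|-1$, we have
$$
|\mathrm{Im}\,z_\lambda|\le1,\quad|z_\lambda|\le\frac{2|\lambda|}\Lambda,\quad\omega\ge|\lambda|,\quad\omega\ge\frac{|\lambda|(1+|\mathrm{Im}\,\lambda|)}\Lambda.\tag{A5}
$$
At $t=0$, solve $h\mu_z=F$ along the segment from $z_\lambda$ to 0, with $\mu(z_\lambda)=0$. Call the value at 0 $\mu^{\rm in}(\lambda)$.

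On the segment, $q_0$, $\tilde q_0$ and $q_0'$ are bounded by $P=2(|\lambda|/\Lambda)^{1/2}$. Duhamel's formula for $\mu+q_0/(2i\lambda)$, together with $|z_\lambda|/(2\omega)\le1/\Lambda$, gives
$$
\sup|\mu|\le\frac P{|\lambda|}+\frac1\Lambda\Big(\frac P{|\lambda|}+P\sup|\mu|^2\Big).
$$
By continuity the solution exists on the whole segment, with $|\mu|\le2P/|\lambda|\le4/\Lambda$ and $|\tilde q_0\mu|\le8/\Lambda$.

By (A5), any equation $hy_z=(2i\lambda+\vartheta(z))y$ with $|\vartheta|\le\Lambda/2$ is contracting along the segment, with total factor at most $e^{-\omega/h}$. This applies to the linearized Riccati equation and to differences of small solutions.

The solution depends holomorphically on $\lambda$ and on its base point. Its derivative with respect to the base point is at most $h^{-1}Pe^{-\omega/h}$, and $|\bar\partial_\lambda z_\lambda|\le C|\lambda|$. Therefore
$$
|\bar\partial_\lambda\mu^{\rm in}|\le Ch^{-1}|\lambda|^2e^{-\omega/h}.\tag{A6}
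$$
For $|\lambda|=\Lambda$ the segment lies in $|z|\le2$, and the same contraction gives $\mu^{\rm in}=\mu^{\rm a}|_{x=t=0}+\mathcal O$.

### 4. A distant circle

In this step the constants may depend on $q$, $h$ and $L$. Let $\Lambda'=(l+\frac12)\pi h/L$, with $l$ a large integer. For $|\lambda|=\Lambda'$, every wavenumber satisfies $|2\lambda-hk|\ge\pi h/L$. So $(h\partial_x-2i\lambda)^{-1}$ is bounded on absolutely convergent Fourier series, uniformly in $l$.

The first four terms of the formal series solve $h\mu_x=F$ up to $O(|\lambda|^{-4})$. The contraction principle then gives a smooth periodic solution
$$
\mu^{\rm per}=\sum_{j\le3}\mu_j[q](2i\lambda)^{-j}+O(|\lambda|^{-4}),\qquad|t|\le1.\tag{A7}
$$
By (A2), its defect $d_2$ is a periodic solution of $(h\partial_x-2i\lambda-2\sigma\bar q\mu^{\rm per})d_2=0$. This operator is invertible for large $l$, so $d_2=0$.

At $t=0$ the same contraction works with the Fourier weight $e^{2|k|}$. Hence $\mu^{\rm per}=O(1/\Lambda')$ for $|\mathrm{Im}\,z|\le2$. Comparison along the segment of Step 3 gives, for large $l$,
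$$
\big|\mu^{\rm in}-\mu^{\rm per}|_{x=t=0}\big|\le e^{-\omega/h}.\tag{A8}
$$

### 5. Evolution at $x=0$

For $\Lambda\le|\lambda|\le\Lambda'$, solve $h\mu_t=G$ at $x=0$, with the exact $q$ and with initial value $\mu^{\rm in}$. Let $C_2-1$ be a bound for $|p|$ and $|hp_x|$. Consider the largest time interval about 0, within $|t|\le\tau$, on which
$$
|q|,\ |hq_x|\le C_2,\qquad|\mu|\le1\ \text{on the annulus}.\tag{A9}
$$
On this interval $|\mathrm{Re}\,G_\mu|\le C|\lambda|(1+|\mathrm{Im}\,\lambda|)\le C\Lambda\omega$. For small $\tau$, the quantities in (A6) and (A8) therefore grow by at most $e^{\omega/2h}$. In particular,
$$
|\bar\partial_\lambda\mu|\le Ch^{-1}|\lambda|^2e^{-|\lambda|/2h}.\tag{A10}
$$

By (A7), the mean of $(2i\lambda)^j\mu$ over the outer circle is $\mu_j[q]+O(1/\Lambda')$ for $j=1,2,3$. We fix $l$ so large that this error is below $e^{-1/h}$. Stokes' theorem and (A10) then give
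$$
\mu_j[q]=\frac1{2\pi i}\oint_{|\lambda|=\Lambda}(2i\lambda)^j\mu\,\frac{d\lambda}\lambda+\mathcal O,
$$
again with absolute constants. The same formula holds exactly for $p$ and $\mu^{\rm a}$. With $E(t)=\max_{|\lambda|=\Lambda}|\mu-\mu^{\rm a}|$, we obtain
$$
|\mu_j[q]-\mu_j[p]|\le CE+\mathcal O,\qquad j=1,2,3.\tag{A11}
$$

The function $G$ involves the field only through $\mu_1$, $\mu_2$ and their conjugates. Equations (A4) and (A11) thus give
$$
E(t)\le\mathcal O+\frac Ch\Big|\int_0^tE\,dt'\Big|.
$$
By Gronwall's inequality $E\le Ce^{(C\tau-c)/h}$, which is $\mathcal O$ when $\tau$ is small.

It remains to show that (A9) persists. For small $h_0$, (A11) gives $|q|,|hq_x|<C_2$. On both boundary circles $|\mu|\le1/4$. By (A10), the Cauchy transform of $\bar\partial_\lambda\mu$ over the annulus is uniformly $\mathcal O$. Subtracting it from $\mu$ leaves a holomorphic function, so the maximum principle gives $|\mu|\le1/2$.

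Hence (A9) holds for all $|t|\le\tau$, and $\mu_j[q]=\mu_j[p]+\mathcal O$. In view of (A3) and $|p|^2=\sum_{j<M}\rho_jt^j+\mathcal O$, this proves (A1). ∎

## References

1. V. E. Zakharov, Stud. Appl. Math. **122**, 219 (2009).
2. P. Walczak, S. Randoux and P. Suret, Phys. Rev. Lett. **114**, 143903 (2015); S. Randoux, P. Walczak, M. Onorato and P. Suret, Phys. Rev. Lett. **113**, 113902 (2014).
3. P. A. E. M. Janssen, J. Phys. Oceanogr. **33**, 863 (2003).
4. N. Mori and P. A. E. M. Janssen, J. Phys. Oceanogr. **36**, 1471 (2006).
5. G. Dematteis, T. Grafke and E. Vanden-Eijnden, Proc. Natl. Acad. Sci. USA **115**, 855 (2018).
6. M. A. Garrido, R. Grande, K. M. Kurianski and G. Staffilani, arXiv:2110.15748.
7. A. Tikan, arXiv:1905.11938.
8. T. Congy, G. A. El, G. Roberti, A. Tovbis, S. Randoux and P. Suret, Phys. Rev. Lett. **132**, 207201 (2024).
9. T. Congy and G. A. El, arXiv:2605.06306.
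10. G. Roberti, G. El, S. Randoux and P. Suret, Phys. Rev. E **100**, 032212 (2019); arXiv:1901.02501.
11. J. Bourgain, Geom. Funct. Anal. **3**, 107 (1993).
12. E. Grenier, Proc. Amer. Math. Soc. **126**, 523 (1998).
13. R. S. Ellis and J. S. Rosen, Ann. Probab. **10**, 47 (1982).
14. P. Gérard, Séminaire Équations aux Dérivées Partielles, École Polytechnique (1992–93), exposé XIII; L. Thomann, J. Differential Equations **245**, 249 (2008).
15. V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).
16. B. Simon, Ann. of Math. **150**, 1029 (1999).
17. K. T.-R. McLaughlin and P. D. Miller, Int. Math. Res. Pap. (2006), 48673.
18. D. Bilman and P. D. Miller, Comm. Pure Appl. Math. **72**, 1722 (2019).
19. S. Kotani, Y. Wang, J. Xu and S. Zhang, arXiv:2609.23324.
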